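\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\begin{document}

\title{Bushes of normal modes with zero stability threshold in octahedral
mechanical systems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Numerical work has assigned positive stability thresholds to the bushes of
vibrational modes of octahedral Lennard-Jones structures. We prove that, for
almost all values of the two Lennard-Jones constants of the central particle,
the bushes with symmetry $D_{4h}$ and $C_{4v}$ contain exponentially unstable
periodic motions of arbitrarily small amplitude. A similar result holds without
the central particle, for a three-parameter perturbation of any analytic pair
potential.
\end{abstract}

\section{Introduction}

Bushes of normal modes were introduced by Sakhnenko and
Chechin~\cite{Dan,PhysD}. A bush consists of the motions which retain a given
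subgroup of the symmetry group of the equilibrium. Symmetry guarantees its
existence, but not its stability.

Chechin, Gnezdilov, Sakhnenko and Zekhtser~\cite{source} studied stability for
six particles at the vertices of an octahedron, with or without a seventh
particle at the center. The vertex--vertex and center--vertex potentials are
\begin{equation}\label{LJ}
u(d)=d^{-12}-d^{-6},\qquad v(d)=Ad^{-12}-Bd^{-6}.
\end{equation}
They released the system from rest along the root mode of a bush and found
numerically the amplitude $R$ at which other modes first appear. For the bushes
$B1[O_h]$, $B2[D_{4h}]$, $B4[C_{4v}]$ they obtained $R=0.001$, $0.009$, $0.003$
when $A=B=0$, and $R=1.010$, $0.011$, $0.118$ when $A=1$, $B=5.5$.

The computation was extended to 18 bushes in~\cite{CGZ}. Later work gave
stability diagrams for chains~\cite{CRZ}, a general splitting of the linearized
equations near a bush~\cite{CZ} (see also the review~\cite{BCS}), and branches
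of periodic vibrations of an octahedral molecule~\cite{Liu}. To our knowledge,
it has remained undecided whether \emph{all} sufficiently small motions of $B2$
and $B4$ are stable.

Let $\mathcal P$ be the open set of pairs $(A,B)$ for which the octahedral
equilibrium exists and its $E_g$ and $T_{2u}$ modes have positive squared
frequencies. It contains $(0,0)$ and $(1,5.5)$. We call a periodic motion in a
bush \emph{unstable} if the linearized equations have an exponentially growing
solution orthogonal to the bush. The following propositions are proved below.
\begin{enumerate}
\item For all $(A,B)\in\mathcal P$ outside a countable union of analytic
curves, and hence for almost all $(A,B)$, the bush $B2[D_{4h}]$ contains
unstable periodic motions of arbitrarily small amplitude. They can be started
from rest, with the initial displacement in any prescribed open cone of the
plane of the bush.
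\item For a dense $G_\delta$ subset of $\mathcal P$, such motions can be started
exactly along the root mode. Thus $R[B2]=0$ for the excitation used
in~\cite{source}.
\item These motions are also unstable as motions of $B4[C_{4v}]$, and there are
exact solutions outside $B4$ which converge to them as $t\to-\infty$. For the
above parameters, ten of the 18 bushes of~\cite{CGZ} have no positive energy
below which they are stable.
\item For the octahedron without a central particle, any analytic pair
potential with a positive breathing frequency belongs to an explicit
three-parameter family with the following property. For all but countably many
values of one parameter, Propositions 1--3 hold with respect to the other two.
\end{enumerate}
The exceptional curves are not located explicitly. We therefore do not decide
the individual points $(0,0)$ and $(1,5.5)$, or the line $A=1$.

The mechanism is parametric resonance of high order, and several of our tools
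are classical. Long periodic orbits were obtained from normal forms by Birkhoff
and Lewis~\cite{BL}, and Siegel~\cite{Siegel} exploited resonances of high order
for generic Hamiltonians. Opening instability gaps of quasi-periodic Hill
equations by perturbation goes back to Moser and P\"oschel~\cite{MP}, and
analyticity of the gap boundaries was used for this purpose by Puig and
Sim\'o~\cite{PS}. Hill equations driven by one nonlinear oscillator are treated
in~\cite{MaPa}.

Genericity arguments of this kind adjust infinitely many coefficients, whereas
Eq.~(\ref{LJ}) offers only two. Two new steps overcome this. The first is a
formula for the leading pole of the resonance coefficient of every order, which
shows that these coefficients do not vanish identically. The second is a
continuation of periodic motions, with control in terms of the period, which
carries this information to almost every parameter value.

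\section{Theory of bush instability at small amplitudes}\label{theory}

Consider a two-dimensional bush with modes $x,y$, together with the linearized
equation for one mode $z$ outside it:
\begin{equation}\label{sys}
\ddot x+x=X(x,y),\quad \ddot y+\omega^2y=Y(x,y),\quad
\ddot z+[\Omega^2+q(x,y)]z=0 .
\end{equation}
The parameter $\lambda=(\omega,\Omega)$ ranges over the open positive quadrant.
The functions $X,Y,q$ are real-analytic near $x=y=0$ and depend affinely on
$(\omega^2,\Omega^2)$. We assume that $Y(x,0)=0$ and that the terms of lowest
degree are
\[
X=g_0x^2+g_1y^2+\dots,\quad Y=g_1xy+g_2y^2+\dots,\quad q=q_1x+q_2y+\dots
\]
In this section, instability always refers to the mode $z$.

Put $\xi=e^{it}$, $\eta=e^{-i\omega t}$, $\nu_{mn}=m-n\omega$, and look for a
formal solution
\begin{equation}\label{formal}
x=\sum x_{mn}\xi^m\eta^n,\quad y=\sum y_{mn}\xi^m\eta^n,\quad
z=e^{-i\Omega t}\sum z_{mn}\xi^m\eta^n .
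\end{equation}
Here $m,n\ge0$, $z_{00}=1$, and $x-\xi$, $y-\eta$ start at degree two. Writing
$[\,\cdot\,]_{mn}$ for the coefficient of $\xi^m\eta^n$, we get the recursion
\begin{equation}\label{rec}
\begin{gathered}
(1-\nu_{mn}^2)x_{mn}=[X]_{mn},\qquad (\omega^2-\nu_{mn}^2)y_{mn}=[Y]_{mn},\\
\nu_{mn}(\nu_{mn}-2\Omega)z_{mn}=[qz]_{mn}.
\end{gathered}
\end{equation}
For $k=(k_1,k_2)$ let $|k|=|k_1|+|k_2|$, and let $L_k$ be the line
$k_1-k_2\omega=2\Omega$. On this line the left side of the last equation
vanishes for $(m,n)=k$. We call its right side
\[
c_k=[qz]_{k_1k_2}
\]
the \emph{resonance coefficient}. It involves only indices $m\le k_1$,
$n\le k_2$. Since $y_{m0}=0$, the coefficient $c_{(n,0)}$ is defined even at
$\omega=0$.

We impose two conditions.
\begin{itemize}
\item[(C1)] For every integer $n\ge2$, $g_2q_2c_{(n,0)}\ne0$ at
$\lambda=(0,n/2)$.
\item[(C2)] $g_1q_1\ne0$ at $\lambda=(1/2,1/2)$.
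\end{itemize}
These points need not correspond to physical values of the parameters. The rest
of the section proves that (C1) and (C2) imply the following statements.
\begin{itemize}
\item[(I)] \emph{For $\lambda$ outside a countable union of analytic curves,
every nonempty open cone in the $(x,y)$ plane contains points arbitrarily close
to the origin such that the motion released there from rest is periodic and
unstable.}
\item[(II)] \emph{For a dense $G_\delta$ set of $\lambda$, the ray $x=0$, $y>0$
contains such points.}
\end{itemize}
By an analytic curve we mean the image of an interval under a real-analytic map.

\paragraph{Step 1. The resonance coefficients do not vanish identically.}
Let $k_1\ge2$, $k_2\ge1$. On $L_k$, none of the divisors used to compute $c_k$
is identically zero, so $c_k$ is a rational function of $\omega$. We show that,
as $\omega\to0$ along $L_k$,
\begin{equation}\label{pole}
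\omega^{2k_2-1}c_k\longrightarrow
\frac{2c\,q_2}{k_1}\Bigl(-\frac{g_2}{6}\Bigr)^{k_2-1},
\end{equation}
where $c=c_{(k_1,0)}$, $g_2$ and $q_2$ are evaluated at $(0,k_1/2)$.

For this calculation take $y_{01}=\omega^2$ instead of $1$. This multiplies each
coefficient with second index $n$ by $\omega^{2n}$. The $x_{m0}$ are bounded. We
claim that, for $n\ge1$,
\[
x_{mn}=O(\omega^2),\qquad y_{mn}=O(\omega^2),\qquad x_{0n}=O(\omega^4).
\]
Use induction on $m+n$. The right sides $[X]_{mn}$, $[Y]_{mn}$ are
$O(\omega^2)$, and they are $O(\omega^4)$ if $m=0$. Only two kinds of divisors
are small. That of $y_{0n}$ is $\omega^2(1-n^2)$, which gives the claimed bound.
That of $x_{1n}$ is $n\omega(2-n\omega)$. In $[X]_{1n}$ every product is
$O(\omega^4)$, except possibly $x_{10}y_{0n}$, and this product is absent
because $X$ has no $xy$ term. The claim follows.

In particular,
$\omega^2(1-n^2)y_{0n}=g_2\sum_{0<j<n}y_{0j}y_{0,n-j}+O(\omega^5)$ for $n\ge2$.
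Since $\sum_{0<j<n}j(n-j)=(n^3-n)/6$, the solution is
$y_{0n}=n(-g_2/6)^{n-1}\omega^2+O(\omega^3)$. Hence the coefficients
$q_{mn}=[q]_{mn}$ with $n\ge1$ satisfy
\begin{equation}\label{q0n}
q_{mn}=O(\omega^2),\qquad q_{0n}=nq_2(-g_2/6)^{n-1}\omega^2+O(\omega^3).
\end{equation}

Up to a factor $1+O(\omega)$, the divisor of $z_{mn}$ equals $nk_1\omega$ for
$m=0$, $m(m-k_1)$ for $0<m<k_1$, and $k_1(k_2-n)\omega$ for $m=k_1$. For
$n\ge1$ and $0<m<k_1$, induction gives
\[
z_{0n}=\frac{q_{0n}}{nk_1\omega}+O(\omega^2),\qquad
z_{mn}=z_{m0}z_{0n}+O(\omega^2).
\]
The second relation holds because
$[qz]_{mn}=\sum_{j<m}q_{m-j,0}z_{jn}+O(\omega^2)$, so that to leading order the
linear recursion in $m$ is the same as for $n=0$.

Next, $z_{k_10}=c/(k_1k_2\omega)+O(1)$. For $n=1,\dots,k_2$ in turn we obtain
\[
[qz]_{k_1n}=c\,z_{0n}+q_{0n}z_{k_10}+O(\omega^2).
\]
Indeed, this expression is $O(\omega)$, so $z_{k_1n}=O(1)$ for $0<n<k_2$, and
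these coefficients contribute only to the error at the later stages. At $n=k_2$
the two main terms agree to leading order, and
\[
\omega^{2k_2}c_k=\frac{2c\,q_{0k_2}}{k_1k_2\omega}+O(\omega^2).
\]
With Eq.~(\ref{q0n}) this proves Eq.~(\ref{pole}). By (C1), $c_k\not\equiv0$ on
$L_k$.

We also need to count the zeros of $c_k$. Return to $y_{01}=1$, and let
$\Pi(\omega)$ be the product of all divisors used, so that
$\deg\Pi=O(|k|^2)$. The Taylor coefficients of $X,Y,q$ have degree at most two
in $\omega$ on $L_k$. By induction on $l=m+n$, the functions $\Pi^{l-1}x_{mn}$
and $\Pi^{l-1}y_{mn}$ are polynomials of degree at most $(l-1)(\deg\Pi+2)$,
while $\Pi^lz_{mn}$ and $\Pi^l[qz]_{mn}$ are polynomials of degree at most
$l(\deg\Pi+2)$. Thus $c_k$ has $O(|k|^3)$ zeros on $L_k$.

\paragraph{Step 2. Rational resonant points.}
Call a rational point $\lambda^*\in L_k$, with $k_1\ge2$, $k_2\ge1$, \emph{good}
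if $c_k(\lambda^*)\ne0$ and $j_1+j_2\omega^*\ne0$ for all integer vectors $j$
with $0<|j|\le3|k|$. By Step 1, only $O(|k|^3)$ rational points of $L_k$ fail to
be good.

\emph{For large integers $K$, every point $\lambda$ lies within $O(1/K)$ of a
good point whose coordinates have the common denominator $p=2K^6$. The bound is
uniform on compact subsets of the quadrant.}

To see this, take $k_1=K$ and let $k_2$ be the integer nearest to
$(K-2\Omega)/\omega$. Then $L_k$ contains a point $(\omega',\Omega)$ with
$\omega'=\omega+O(1/K)$. At least $K^4$ points of $L_k$ have first coordinate in
$K^{-6}\mathbb Z$ and within $K^{-2}$ of $\omega'$. They all lie in
$p^{-1}\mathbb Z^2$ and within $O(1/K)$ of $\lambda$, and only $O(K^3)$ of them
are not good.

\paragraph{Step 3. Normal form.}
Let $N\ge3$. Suppose that at some parameter value
\begin{equation}\label{nonres}
j_1+j_2\omega\ne0\quad(0<|j|\le N+1),\qquad
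j_1+j_2\omega\ne2\Omega\quad(|j|\le N),
\end{equation}
except that the second condition may fail for $j=(k_1,-k_2)$. Start from the
variables $x-i\dot x$, $y-i\dot y/\omega$, $z-i\dot z/\Omega$. Finitely many
Poincar\'e--Dulac transformations~\cite{Arnold} remove the nonresonant
monomials, analytically in $\lambda$ near this value. They give variables
$\zeta_1,\zeta_2,w$, with $w$ linear in $(z,\dot z)$, such that
\begin{equation}\label{nf}
\begin{aligned}
\dot\zeta_j&=i\omega_j\zeta_j+O(|\zeta|^{N+1}),\qquad j=1,2,\\
\dot w&=i\omega_3w+ib\,\zeta_1^{k_1}\bar\zeta_2^{\,k_2}\bar w
+O(|\zeta|^{N+1}|w|).
\end{aligned}
\end{equation}
Here $\omega_1,\omega_2,\omega_3,b$ are polynomials in
$I=(|\zeta_1|^2,|\zeta_2|^2)$, and
$(\omega_1,\omega_2,\omega_3)=(1,\omega,\Omega)$ at $I=0$. If no exception
occurs in Eq.~(\ref{nonres}), then $b=0$.

All Taylor coefficients of the original complex vector field are purely
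imaginary, so the transformations have real coefficients. Consequently
$\omega_j$ and $b$ are real, and reversal of velocities acts as complex
conjugation.

At a good point we may take $N=2|k|$, and then $b\ne0$ at $I=0$. Suppose
otherwise, and treat conjugate variables as independent. Then
\[
\zeta_1=2\xi,\quad\bar\zeta_2=2\eta,\quad\bar w=2e^{-i\Omega t},\quad
\bar\zeta_1=\zeta_2=w=0
\]
solves Eq.~(\ref{nf}) and its conjugate through degree $N$. In the original
variables this is a series~(\ref{formal}) satisfying Eq.~(\ref{rec}) through
degree $N$. The divisors preceding $c_k$ are nonzero at a good point, so the
coefficients are those computed above. The equation with index $k$ then gives
$c_k=0$, a contradiction.

Let $M(\lambda)$ be the Jacobian matrix of
$(\omega_2/\omega_1,\omega_3/\omega_1)$ with respect to $I$ at $I=0$. Its
entries are rational in $\lambda$ and are found by second-order perturbation
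theory. If $x\approx r_1\cos\theta_1$ and $y\approx r_2\cos\theta_2$, the terms
with $g_1$ produce the corrections
\begin{equation}\label{second}
\begin{aligned}
\delta x&=\frac{g_1r_2^2}{2}\Bigl(1+\frac{\cos2\theta_2}{1-4\omega^2}\Bigr),\\
\delta y&=\frac{g_1r_1r_2}{2}\Bigl(\frac{\cos(\theta_1-\theta_2)}{2\omega-1}
-\frac{\cos(\theta_1+\theta_2)}{2\omega+1}\Bigr).
\end{aligned}
\end{equation}
These are the only corrections to $x,y$ which are singular at $\omega=1/2$.
Substituting them into $X$ and $Y$ shifts $\omega_1$ by
$g_1^2r_2^2/[2(1-4\omega^2)]$ and $\omega_2$ by
$-g_1^2r_2^2/[8\omega(1-4\omega^2)]$, apart from terms regular at $\omega=1/2$
or proportional to $r_1^2$. Likewise, the term $q_1r_1\cos\theta_1$ in $q$ gives
the usual Mathieu shift of $\omega_3$. Therefore
\[
M_{12}=-\frac{g_1^2}{2(1-4\omega^2)}+\dots,\qquad
M_{21}=\frac{q_1^2}{4\Omega(1-4\Omega^2)}+\dots,
\]
where the omitted terms have no pole along $\omega=1/2$ and $\Omega=1/2$,
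respectively. No other entry has a pole along $\Omega=1/2$. On that line,
$(1-4\Omega^2)\det M$ restricts to $-q_1^2M_{12}/2$, which has a pole at
$\omega=1/2$ by (C2). Hence
\begin{equation}\label{twist}
M_{12}\not\equiv0,\qquad \det M\not\equiv0 .
\end{equation}

\paragraph{Step 4. A test for instability.}
The bush is at rest exactly when $\zeta$ is real. Start from
$\zeta=r=(r_1,r_2)\in\mathbb R^2$ with $r_1r_2\ne0$. The initial displacement is
then $(x,y)=r+O(|r|^2)$. Write $\zeta_j=\rho_je^{i\theta_j}$ with
$\rho_j(0)=r_j$ and $\theta_j(0)=0$.

Let $z_e,z_o$ be the solutions with initial data $(z,\dot z)=(1,0)$ and $(0,1)$.
Put $\theta_3=\arg w$ for $z_e$, and $\theta_4=\arg w+\pi/2$ for $z_o$. For real
$\zeta$, reversibility gives $w=\gamma_1z-i\gamma_2\dot z$ with
$\gamma_1,\gamma_2>0$, so both angles start from zero.

If $\theta_1(\tau),\theta_2(\tau)\in\pi\mathbb Z$, the bush is at rest again at
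time $\tau$. The motion is then even in time and has period $2\tau$. For a Hill
equation with an even coefficient, the trace of the monodromy matrix is
$2+4\dot z_e(\tau)z_o(\tau)$~\cite{MW}. The factors $\dot z_e(\tau)$ and
$z_o(\tau)$ have the signs of $-\sin\theta_3(\tau)$ and $\sin\theta_4(\tau)$.
So the motion is unstable if
\begin{equation}\label{test}
\sin\theta_3(\tau)\,\sin\theta_4(\tau)<0 .
\end{equation}

With a good point $\lambda^*=(p_2/p,\,p_3/p)$ we associate the equations
\begin{equation}\label{close}
\theta_1(\tau)=\pi p,\qquad\theta_2(\tau)=\pi p_2,\qquad\theta_3(\tau)=\pi p_3 .
\end{equation}
They imply $\dot x(\tau)=\dot y(\tau)=\dot z_e(\tau)=0$, a statement which does
not depend on the choice of normal form.

Consider any family of motions with
$\dot x(\tau)=\dot y(\tau)=\dot z_e(\tau)=0$ and
$(r,\tau,\lambda)\to(0,\pi p,\lambda^*)$. Use Eq.~(\ref{nf}) at $\lambda^*$ with
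$N=2|k|$, and assume that $|r_1|,|r_2|\ge\mathrm{const}\,|r|^2$ with a positive
constant. We claim that, for small $|r|$,
\begin{equation}\label{gap}
z_o(\tau)\ne0 .
\end{equation}
Indeed,
\[
\dot\theta_{3,4}=\omega_3\pm b\rho_1^{k_1}\rho_2^{k_2}
\cos(k_1\theta_1-k_2\theta_2-2\theta_{3,4})+O(|r|^{2|k|+1}).
\]
On the bounded interval $[0,\tau]$, the ratios $\rho_j/r_j$ tend to one and the
arguments of both cosines tend to zero. The remainder is
$o(r_1^{k_1}r_2^{k_2})$. Thus
\[
\theta_3(\tau)-\theta_4(\tau)=2\pi p\,b\,r_1^{k_1}r_2^{k_2}(1+o(1)),
\]
with $b\ne0$ taken at $I=0$, $\lambda=\lambda^*$. This difference is small and
nonzero, while $\theta_3(\tau)\in\pi\mathbb Z$. Equation~(\ref{gap}) follows.

\paragraph{Step 5. Continuation away from the good point.}
The neighborhood in which Eq.~(\ref{gap}) was obtained may be extremely small.
We now continue the solutions of Eq.~(\ref{close}) over a much larger region,
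using a normal form of fixed order.

Let $\mathcal U$ be the open set where $\det M\ne0$ and Eq.~(\ref{nonres}) holds
with $N=30$, without exception. Cover it by countably many open discs $D$ such
that the closed concentric disc $2D$ lies in $\mathcal U$. On $2D$ use
Eq.~(\ref{nf}) with $N=30$ and $b=0$. Let $\Sigma$ be an open sector of the $r$
plane with rational boundary slopes, whose closure meets the axes only at the
origin. For a good point $\lambda^*\in D$ with a large common denominator $p$,
put
\[
\Sigma_p=\{r\in\Sigma:\ p^2|r|^{25}<1\}.
\]
The constants in the following estimates depend only on $D$ and $\Sigma$.

Let $r\in\Sigma_p$ and $0\le t\le2\pi p$. As long as both $|\rho_j|$ are
comparable with $|r|$,
\[
\dot\rho=O(|r|^{31}),\qquad
\dot\theta_j=\omega_j(\rho_1^2,\rho_2^2;\lambda)+O(|r|^{30}),\quad j=1,2,3.
\]
The first derivatives of these remainders in $(\rho,\theta,\lambda)$ are
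$O(|r|^{29})$. Hence $\rho-r=O(p|r|^{31})$, and the comparability persists.

Let $\partial$ denote differentiation in $\lambda$ at fixed $r$, and from now on
put $I=(r_1^2,r_2^2)$. As long as $|\partial\rho|+|\partial\theta|\le100p$, the
differentiated equations give
\[
\partial\rho=O(p^2|r|^{29}),\qquad
\partial\theta_j=t\,\partial\omega_j(I;\lambda)+O(p^3|r|^{29}).
\]
Since $p^2|r|^{29}<|r|^4$, the bound $100p$ is never reached.

With $\tau=\pi p\sigma$, Eq.~(\ref{close}) therefore takes the form
\[
\sigma\,(\omega_1,\omega_2,\omega_3)(I;\lambda)+O(|r|^4)=(1,\lambda^*),
\]
where the error is estimated in the $C^1$ norm with respect to
$(\sigma,\lambda)\in[\frac12,2]\times2D$. The left side is $O(|r|^2)$-close in
this norm to the diffeomorphism $(\sigma,\lambda)\mapsto\sigma(1,\lambda)$. For
large $p$, the inverse function theorem gives a unique solution in a
neighborhood of $(1,\lambda^*)$ of fixed size, for every $r\in\Sigma_p$. This
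solution is nondegenerate and hence analytic in $r$. It satisfies
\begin{equation}\label{lam}
\sigma(r)=1+O(|r|^2),\qquad\lambda(r)=\lambda^*-M(\lambda^*)I+O(|r|^4).
\end{equation}

The functions $\Delta(r)=z_o(\tau(r))$ and
$J(r)=\det(\partial\lambda/\partial r)$ are analytic on the connected set
$\Sigma_p$. Let $r\to0$ in $\Sigma$. The amplitudes in the two normal forms
differ by $O(|r|^2)$, so Eq.~(\ref{gap}) applies and gives $\Delta\not\equiv0$.

If also $J\not\equiv0$, the zero set $Z$ of $\Delta J$ is covered by countably
many analytic curves, because each zero is a regular zero of some partial
derivative. The same then holds for $\lambda(Z)$. Let $E$ be the union of the
complement of $\mathcal U$ with all these sets $\lambda(Z)$, over the countably
many choices of $D,\Sigma,\lambda^*,p$. By Eq.~(\ref{twist}), $E$ is contained
in a countable union of analytic curves.

\paragraph{Step 6. Proof of (I).}
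Fix $\lambda_0\notin E$ and a disc $D$ containing it, and put
$M_0=M(\lambda_0)$. Choose $\Sigma$ with closure, apart from the origin, inside
the given cone. In the coordinates $I$, the sector contains a closed disc
$|I-I^0|\le2\delta$ with $\delta>0$.

For small $\varepsilon$, apply Step 2 with $K=\lceil C\varepsilon^{-2}\rceil$
and a large constant $C$. We obtain a good point with
\[
|M_0^{-1}(\lambda^*-\lambda_0)-\varepsilon^2I^0|\le\delta\varepsilon^2,
\qquad p=2K^6=O(\varepsilon^{-12}).
\]
Since $p^2\varepsilon^{25}\to0$, the disc
$|I-\varepsilon^2I^0|\le2\delta\varepsilon^2$ lies in $\Sigma_p$. On this disc,
Eq.~(\ref{lam}) gives
\[
|M_0^{-1}(\lambda_0-\lambda(r))-(I-\varepsilon^2I^0)|
\le\delta\varepsilon^2+O(\varepsilon^4)<2\delta\varepsilon^2 .
\]
By Brouwer's theorem, $\lambda(r)=\lambda_0$ at some point of the disc. The
inequality is strict, so all values near $\lambda_0$ are attained too, and
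Sard's theorem gives $J\not\equiv0$. Because $\lambda_0\notin E$, both
$\Delta(r)$ and $J(r)$ are nonzero at the point found.

Now keep $\lambda=\lambda_0$ fixed. The derivative of
$(\theta_1,\theta_2,\theta_3)$ with respect to $(r_1,r_2,\tau)$ is invertible.
Indeed, a null vector would be tangent to the solution surface of
Eq.~(\ref{close}) and have zero $\lambda$ component, contrary to $J\ne0$.

We can thus solve Eq.~(\ref{close}) for $(r,\tau)$ after replacing $\pi p_3$ by
$\pi p_3+s$, with small $s$ of either sign. The motion remains periodic, and
$\sin\theta_4(\tau)$ keeps its sign because $\Delta\ne0$. For one sign of $s$,
Eq.~(\ref{test}) holds. The initial displacement lies in the given cone and the
amplitude is $O(\varepsilon)$. This proves (I).

\paragraph{Step 7. Proof of (II).}
Take a good point $\lambda^*$ at which $g_1(1-2\omega^2)M_{12}\ne0$. Such points
are dense, by Step 2, (C2) and Eq.~(\ref{twist}). Use the normal form with
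$N=2|k|\ge6$. For the initial displacement $(x,y)=(0,\mu)$, Eq.~(\ref{second})
gives
\[
r_1=-g_1\frac{1-2\omega^2}{1-4\omega^2}\,\mu^2+O(\mu^3),\qquad
r_2=\mu+O(\mu^2).
\]
For bounded times, $\zeta_j=r_je^{i\omega_jt}+O(\mu^{N+1})$. Thus $\zeta_j/r_j$
and all the angles are analytic in $(\mu,\lambda,t)$, also at $\mu=0$.

At $\mu=0$, Eq.~(\ref{close}) reads $\tau(1,\lambda)=\pi p(1,\lambda^*)$. It
therefore has a nondegenerate solution $(\tau(\mu),\lambda(\mu))$ for small
$\mu$. For small $\mu>0$, Eq.~(\ref{gap}) holds along this solution, and
\[
\det\frac{\partial(\theta_1,\theta_2)}{\partial(\tau,\mu)}
=2\tau\mu M_{12}+O(\mu^2)\ne0 .
\]
Fix such a $\mu$, replace $\pi p_3$ by $\pi p_3+s$, and solve again for
$(\tau,\lambda)$. For a suitable small $s$ we obtain a periodic motion
satisfying Eq.~(\ref{test}), at a parameter $\lambda_1$ close to $\lambda^*$.
By the displayed determinant, the first two equations~(\ref{close}) can be
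solved for $(\tau,\mu)$ at every $\lambda$ near $\lambda_1$. The strict
inequality~(\ref{test}) persists.

Hence, for each $n$, the parameters admitting an unstable periodic motion with
$0<\mu<1/n$ contain an open dense set. Baire's theorem gives (II).

\section{Examples of bushes with zero stability threshold}

Let the vertex particles have unit mass and lie at distance $\ell$ from the
center in equilibrium. Consider the configurations
\[
(\pm\ell a,0,z),\qquad(0,\pm\ell a,-z),\qquad(0,0,\pm\ell h),
\]
with the central particle, if present, at the origin. They form the bush
$B3[D'_{2d}]$ of~\cite{CGZ}, and those with $z=0$ form $B2[D_{4h}]$. The mass of
the central particle plays no role. Put
\[
a=1+x+y,\qquad h=1+x-2y,\qquad S=(a^2+h^2)/2 .
\]
Then $x$ is the breathing mode, $y$ is the root mode of $B2$ (type $E_g$), and
$z$ puckers the equatorial square (type $T_{2u}$).

Writing $u(d)=f(d^2)$ and $v(d)=f_c(d^2)$, the potential energy is
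\[
\begin{aligned}
V={}&4f(2\ell^2a^2+4z^2)+2f(4\ell^2a^2)+f(4\ell^2h^2)\\
&+4\sum_\pm f\bigl(\ell^2a^2+(\ell h\pm z)^2\bigr)
+4f_c(\ell^2a^2+z^2)+2f_c(\ell^2h^2),
\end{aligned}
\]
and the kinetic energy is $\ell^2(3\dot x^2+6\dot y^2)+2\dot z^2$. Rescale time
by the linear breathing frequency $\omega_b$, and define
\[
F(s)=\omega_b^{-2}f'(2\ell^2s),\qquad
\Psi(s)=8F(s)+4F(2s)+2\omega_b^{-2}f_c'(\ell^2s).
\]
The equations of motion, linearized in $z$, become
\begin{equation}\label{oct}
\begin{aligned}
\ddot a&=-a\,[\Psi(a^2)+4F(S)-4F(a^2)],\\
\ddot h&=-h\,[\Psi(h^2)+8F(S)-8F(h^2)],\\
\ddot z&=-z\,[\Psi(a^2)-4F(2a^2)+4F(S)+4h^2F'(S)].
\end{aligned}
\end{equation}

Our normalization means that $a\Psi(a^2)=(a-1)+\kappa(a-1)^2+\dots$ for some
$\kappa$. Let $F_j$ be the $j$th derivative of $F$ at $s=1$. Expanding
Eq.~(\ref{oct}), we obtain Eq.~(\ref{sys}) with
\begin{equation}\label{coef}
\begin{gathered}
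\omega^2=1-12F_1,\qquad \Omega^2=4F_0+4F_1-4F(2),\\
g_1=-2\kappa+24(F_1+F_2),\qquad g_2=\kappa-18(F_1+F_2),\\
q_1=1-16F'(2)+16F_1+8F_2,\qquad q_2=1-16F'(2)-20F_1-4F_2 .
\end{gathered}
\end{equation}
The line $y=0$ is invariant, so $Y(x,0)=0$. Hence $V$ has no $x^2y$ term, and
$X$ has no $xy$ term. The coefficients of $y^2$ in $X$ and of $xy$ in $Y$ both
come from the $xy^2$ term of $V$, and the form of the kinetic energy makes them
equal.

\paragraph{The Lennard-Jones structure.}
For the potentials~(\ref{LJ}), the conditions $\Psi(1)=0$ and $2\Psi'(1)=1$ give
\[
\Psi(s)=\tfrac16(s^{-4}-s^{-7}),\qquad\kappa=-\tfrac{21}2,\qquad
F(s)=-\alpha s^{-7}+\beta s^{-4},
\]
where
\[
\alpha=\frac{16}{3(257+8192A)},\qquad\beta=\frac{2}{3(33+128B)} .
\]
An equilibrium with $\omega_b>0$ exists when both denominators are positive. By
Eq.~(\ref{coef}),
\begin{equation}\label{freq}
\omega^2=1-84\alpha+48\beta,\qquad
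\Omega^2=\tfrac{769}{32}\alpha-\tfrac{49}{4}\beta .
\end{equation}
For example, $(\omega^2,\Omega^2)\approx(0.2265,\,0.2512)$ at $(A,B)=(0,0)$, and
$(\omega^2,\Omega^2)\approx(0.990,\,0.004)$ at $(1,5.5)$.

The relations~(\ref{freq}) are invertible, with
$498\alpha=192\Omega^2+49\omega^2-49$. Thus $(A,B)\mapsto\lambda$ is an analytic
diffeomorphism of $\mathcal P$ onto an open subset of the quadrant. If we allow
all real $\alpha,\beta$, then Eq.~(\ref{oct}) is a family of the type considered
in Sec.~\ref{theory}. It remains to check (C1) and (C2).

The coefficient $c_{(n,0)}$ involves only the breathing mode, for which $h=a$.
We reduce the equation for $z$ to a hypergeometric one, as is customary for
homogeneous potentials~\cite{Yoshida}. Put $\chi=1-a^{-6}$. The energy
$\dot a^2/2+\chi^2/72$ vanishes on the formal solution $a=1+\xi+\dots$, since it
is a conserved series without constant term. Hence
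\[
\dot a=i\chi/6,\qquad\dot\chi=i\chi(1-\chi)/a,\qquad\chi=6\xi+\dots
\]
With $\vartheta=\chi\,d/d\chi$ and $P=\frac{769}{32}\alpha-\frac16$, we have
\[
\begin{aligned}
\frac{d^2}{dt^2}&=-\frac{1-\chi}{a^2}
\Bigl[(1-\chi)\vartheta^2-\tfrac76\chi\vartheta\Bigr],\\
\Omega^2+q&=\frac{1-\chi}{a^2}\,(\Omega^2-P\chi).
\end{aligned}
\]
In particular $q_1=-8\Omega^2-6P$, and the equation for $z$ is
\[
(\vartheta^2-\Omega^2)z=\chi\bigl(\vartheta^2+\tfrac76\vartheta-P\bigr)z .
\]

Take $\lambda=(0,n/2)$ with $n\ge2$. Then $\alpha=(48n^2-49)/498>1/4$ and
$\beta=(84\alpha-1)/48>0$. Consequently
\[
g_2=378\alpha-\tfrac92>0,\quad
q_2=1+\tfrac{1337}{16}\alpha+2\beta>0,\quad
P-\Omega^2=\tfrac{343}{16}\alpha-\tfrac{27}{64}>0 .
\]
If $c_{(n,0)}$ were zero, there would be a series
$z=\chi^{-n/2}\sum e_j\chi^j$ with $e_0\ne0$ such that, for $1\le j\le n$,
\[
j(j-n)e_j=\bigl(l^2+\tfrac76l-P\bigr)e_{j-1},\qquad l=j-1-n/2 .
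\]
Here $-\Omega\le l\le\Omega-1$, so $l^2+\frac76l\le\Omega^2<P$. It follows that
$e_0,\dots,e_{n-1}$ are all nonzero, and the equation with $j=n$ cannot hold.
This proves (C1).

At $\lambda=(1/2,1/2)$ we have $\alpha=15/664$ and $P>0$. Hence $q_1<0$ and
$g_1=15-504\alpha=300/83$, which proves (C2). Statements (I) and (II) now give
Propositions 1 and 2.

\paragraph{Larger bushes.}
The fourfold rotation reverses $z$. This mode is therefore orthogonal to
$B4[C_{4v}]$, which contains $B2$, and our periodic motions are unstable in
$B4$ too. Inside the invariant system $B3$, the tangent space of the unstable
manifold of such a motion contains the growing solution for $z$. The manifold
thus contains exact solutions with $z\not\equiv0$. They lie outside $B4$ and
converge to the periodic motion as $t\to-\infty$.

The same reasoning applies to every bush whose group is a subgroup of $D_{4h}$
with an element reversing $z$. In the numbering of~\cite{CGZ}, this covers $B2$,
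$B4$, $B5$, $B6$, $B10$, $B12$, $B13$, $B15$, $B16$ and $B18$. (For $B12$, take
the fourfold axis of $D_{4h}$ along the first coordinate axis.) This proves
Proposition 3.

\paragraph{An arbitrary pair potential without the central particle.}
Let $v=0$. Let $u$ be analytic near the edge and diagonal lengths of an
octahedral equilibrium with $\omega_b>0$. Replace $F$ by $F+W$, where $W$ is a
polynomial of degree at most five such that
\[
2W(s)+W(2s)=O\bigl((s-1)^3\bigr).
\]
This adds to $u(d)$ a polynomial of degree at most six in $d^2$, and leaves
$\ell$, $\omega_b$ and $\kappa$ unchanged. By Hermite interpolation at $s=1,2$,
the resulting family is three-dimensional, with affine coordinates
$F_0,F_1,F_2$.

In this family $F(2)=-2F_0$ and $16F'(2)=1-16F_1$. Equation~(\ref{coef})
becomes
\[
\omega^2=1-12F_1,\quad\Omega^2=12F_0+4F_1,\quad
q_1=32F_1+8F_2,\quad q_2=-4F_1-4F_2 .
\]
Each fixed value of $F_2$ thus gives a family of the type~(\ref{sys}). At fixed
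$\lambda$, each of $g_1,g_2,q_1,q_2$ is a polynomial of degree exactly one in
$F_2$.

Since $\kappa$ is fixed, $F_2$ enters $X(x,0)$ only in terms of degree three and
higher. By Eq.~(\ref{rec}), $x_{m0}$ has degree at most $(m-1)/2$ in $F_2$. So
$q_{m0}$ has degree at most $(m+1)/2$, which is less than $m$ for $m\ge2$. It
follows that
\[
c_{(n,0)}=\frac{q_1^{\,n}}{\prod_{j=1}^{n-1}j(j-n)}
+(\text{terms of degree less than $n$ in }F_2).
\]
Conditions (C1) and (C2) can therefore fail only at the roots of countably many
nonzero polynomials in $F_2$. For every other $F_2$, statements (I) and (II)
apply in the region $\omega^2,\Omega^2>0$ of the $(F_0,F_1)$ plane. The argument
for larger bushes is unchanged, and Proposition 4 follows.

\medskip

These results are compatible with the numerical findings
of~\cite{source,CGZ}. For nonresonant linear frequencies, Eq.~(\ref{nf}) shows
that the growth rate of $z$ is smaller than any power of the amplitude. A
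computation of limited duration will then show an apparent threshold even when
the threshold for unlimited time is zero. The mechanism needs two frequencies
inside the bush, so it does not apply to the one-dimensional bush $B1[O_h]$.
For $B4[C_{4v}]$ we have shown that the threshold in energy vanishes, but we
have not treated excitation exactly along its own root mode.

\end{document}
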